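\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{{\rm d}}
\newcommand{\da}{\downarrow}

\begin{document}

\title{The excluded volume law for percolation of Boolean models with thin grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The excluded volume law predicts that long thin rods, placed at random, percolate as soon as each of them meets on average one other rod. We prove this law in every dimension $d\ge3$. More generally, we find the exact asymptotics, as $r\da0$, of the critical intensity of Boolean models whose grains are $n$-rectifiable sets, $2n<d$, with absolutely continuous orientation, enlarged to width $r$. For isotropic grains the answer depends only on the second moment of their $n$-dimensional measure. For isotropic rods of unit length we also determine the order of the error in the law: it is $r^{2/3}$ if $d=3$ and $r$ if $d\ge4$.
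\end{abstract}

AMS Classification 2020: 60K35; 60D05; 28A75; 82B43

\section{Introduction}
A composite filled with nanotubes or wires begins to conduct when the filler forms an unbounded network. The basic model of such a filler is the enlargement $\Theta_{\oplus r/2}$ of a stationary Boolean model $\Theta$ in $\R^d$ with intensity $\lambda$ and typical grain $Z$ of dimension $n$. If $2n<d$, grains in general position do not meet, and the problem is to describe how the critical intensity $\lambda_c(r)$ diverges as $r\da0$. The \emph{excluded volume} of two grains $Z,Z'$ is the volume of $(Z-Z')_{\oplus r}$, the set of translations which bring them within distance $r$. For isotropic unit segments, with mean excluded volume $V(r)$, the \emph{excluded volume law} asserts that
\begin{equation}\label{law}
\lim_{r\da0}\lambda_c(r)V(r)=1.
\end{equation}

Proportionality of $\lambda_c$ to $1/V$ was proposed in \cite{BAAW}, and the constant $1$ was derived from a cluster expansion in \cite{BSW}. The prediction was extended to random lengths in \cite{OS}, and recovered in \cite{CG} by treating the contact graph as a tree. These derivations are not rigorous. Simulations show that the convergence is slow \cite{NFB,SMS}, and the error is usually described by fitted power laws \cite{BS,MSLW}. As far as we know, the best rigorous result is due to Broman \cite{Broman}. He proved that $\lambda_c(r)V(r)$ stays between two positive constants, whose ratio exceeds $10^{11}$ when $d=3$. His upper bound needs an orientation density bounded away from zero, and he raised the problem of expressing the asymptotics in terms of the orientation law.

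We prove \eqref{law} as a special case of Theorem~\ref{main}, which gives the exact asymptotics of $\lambda_c(r)$ for rectifiable grains of random shape and any absolutely continuous orientation law. For isotropic unit segments we then show (Theorem~\ref{rate}) that
\[
\lambda_c(r)V(r)-1\asymp r^{2/3}\quad(d=3),\qquad \lambda_c(r)V(r)-1\asymp r\quad(d\ge4).
\]

The starting point is the method used by Villa \cite{Villa} for mean densities. There the mean number of Poisson grains near a point is written as the measure of an enlarged grain. Its limit is identified as a weighted Minkowski content, and a uniform bound on tube volumes allows integration over the marks. We apply this to the $2n$-dimensional sets $Z-Z'$, and obtain a limiting branching random walk. Applied to $Z$ itself, the same method helps to show that short cycles of grains disappear.

Comparison with branching random walks through a block construction is a known strategy for spread-out models with independent edges \cite{Penrose}, and thresholds given by an operator norm are familiar from inhomogeneous random graphs \cite{BJR}. The closest relatives of Theorem~\ref{rate} are the results of Frei and Perkins \cite{FP} and Hong \cite{Hong}: for spread-out bond percolation on $\mathbb Z^3$ with $N$ neighbours per site, $Np_c-1\asymp N^{-2/3}$. They do not apply here, because contacts are determined by the geometry and are not independent.

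Section~\ref{prelim} fixes the notation and recalls the weighted Minkowski content. Section~\ref{criterion} contains a quantitative percolation criterion, on which both of our upper bounds rest. In Section~\ref{threshold} we prove the main result and specialize it to isotropic grains (Corollary~\ref{iso}) and to segments. The error in \eqref{law} is the subject of Section~\ref{correction}.

\section{Notation and preliminary results}\label{prelim}
We write $\h^k$ for the $k$-dimensional Hausdorff measure, $b_k$ for the volume of the unit ball of $\R^k$, and $S_{\oplus r}$ for the closed $r$-neighbourhood of $S$. Throughout, $0<r<1$, and $c,C$ are positive constants independent of $r$.

Let $Q$ be a probability measure on a standard Borel space $\K$, and let $Z(s)$, $s\in\K$, be a measurable family of compact sets containing the origin. (When some marks are deleted, $Q$ will have mass less than one.) A \emph{grain} is a point $x=(p,s)\in\R^d\times\K$; its \emph{germ} is $p$, and $Z_x:=p+Z(s)$. Let $\Phi$ be the Poisson process of grains with intensity measure $\Lambda=\lambda\,\D p\,Q(\D s)$. We shall use the Mecke formula \cite{LP}
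\[
\E\sum_{\substack{x_1,\dots,x_k\in\Phi\\ \text{distinct}}}F(x_1,\dots,x_k,\Phi)=\int\E F(x_1,\dots,x_k,\Phi\cup\{x_1,\dots,x_k\})\,\D\Lambda^k,\qquad F\ge0.
\]

Two grains are \emph{adjacent}, $x\sim y$, if ${\rm dist}(Z_x,Z_y)\le r$, and $N(x):=\{y:y\sim x\}$. The model \emph{percolates} if the graph $(\Phi,\sim)$ has an infinite component with positive probability, and $\lambda_c(r)$ is the infimum of the $\lambda$ for which it does. For connected grains this is the usual threshold of $\Theta_{\oplus r/2}$, where $\Theta=\bigcup_{x\in\Phi}Z_x$. Note that $(p,s)\sim(p',t)$ if and only if $p'-p\in(Z(s)-Z(t))_{\oplus r}$. We put
\[
V_r(s,t):=\h^d\big((Z(s)-Z(t))_{\oplus r}\big).
\]

Define
\[
A_1(x,y):=\1_{x\sim y},\quad A_{k+1}(x,y):=\int A_k(x,z)A_1(z,y)\Lambda(\D z),\quad \omega_k:=\sup_xA_k(x,x).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
A_{2k}(x,y)\le\omega_{2k}\qquad\text{for all }x,y.
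\end{equation}
In the \emph{branching walk}, the children of a particle $x$ form an independent Poisson process with intensity $\Lambda|_{N(x)}$. If the walk starts from $x$, generation $k\ge1$ has mean measure $A_k(x,y)\Lambda(\D y)$, and generation $k\ge0$ contains on average $A_{k+1}(x,y)$ particles adjacent to $y$. By the Mecke formula, mean numbers of pairs of particles are obtained by multiplying these kernels along the two branches issuing from the last common ancestor.

The next lemma is the weighted Minkowski content theorem of \cite[Section 3]{Villa} in the form that we need. For Lipschitz images and continuous weights it has a short proof.

\begin{lemma}\label{mink}
Let $S\subset\R^d$ be a Lipschitz image of a compact subset of $\R^k$, $k<d$. Then the measures $\h^d|_{S_{\oplus r}}/(b_{d-k}r^{d-k})$ converge weakly to $\h^k|_S$ as $r\da0$.
\end{lemma}
\begin{proof}
The total masses converge by Federer's theorem \cite[3.2.39]{Fed}. The same theorem applies to each compact subset of $S\cap G$, where $G$ is open. So the lower limit of the mass of $G$ is at least $\h^k(S\cap G)$, and the portmanteau theorem applies.
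\end{proof}

Finally, let $\widehat Z_x:=(Z_x)_{\oplus r}$. If $x\sim y$, then $\widehat Z_x\cap\widehat Z_y$ contains a ball of radius $r/2$. Let $h_{x,y}$ be the uniform probability density on this intersection if $x\sim y$, and $0$ otherwise. Then
\begin{equation}\label{contact}
A_1(x,y)=\int h_{x,y}(p)\,\D p,\qquad h_{x,y}\le Cr^{-d}\1_{\widehat Z_x\cap\widehat Z_y}.
\end{equation}
Moreover,
\begin{equation}\label{cov}
\Lambda\{x:p,p'\in\widehat Z_x\}=\lambda\Gamma_r(p'-p),\quad\text{where }\Gamma_r(v):=\int\h^d\big(Z(s)_{\oplus r}\cap(Z(s)_{\oplus r}+v)\big)Q(\D s).
\end{equation}
We set $D_r:=\lambda r^{-d}\Gamma_r$.

\section{A percolation criterion for models with few cycles}\label{criterion}
Let $\mathcal O_\ell$ be the finite family of open cubes of the grid $\frac\ell2\mathbb Z^d$ contained in $[-2\ell,2\ell]^d$. It is essential for Section~\ref{correction} that $\eta$ below does not depend on $T$.

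\begin{theorem}\label{crit}
For every $\Delta\ge1$ there is $\eta=\eta(\Delta)>0$ with the following property. The model percolates if there are an integer $T\ge8$, a length $\ell>0$ and a nonempty measurable $\K_0\subset\K$ such that:
\begin{itemize}
\item[i)] adjacent grains have germs at distance at most $\Delta\ell$, and each generation $k\le T$ of the branching walk has mean size at most $\Delta$, from every initial grain;
\item[ii)] for all $s\in\K_0$ and $O\in\mathcal O_\ell$, the branching walk from $(0,s)$ has on average at least $4$ particles of generation $T$ which lie in $O\times\K_0$ and whose whole ancestral line has germs in $[-\Delta\ell,\Delta\ell]^d$;
\item[iii)] $T\sum_{k=3}^{4T}k\,\omega_k\le\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
In this proof $C$ depends only on $\Delta$. There are at least $T/8$ even integers in $[T/2,T]$, so by iii) one of them, say $k_0$, has $\omega_{k_0}\le16\eta T^{-3}$. By \eqref{CS} and i),
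\begin{equation}\label{long}
A_k(x,y)\le\Delta^4\omega_{k_0}\le C\eta T^{-3}\qquad\text{for all $x,y$ and }T\le k\le4T.
\end{equation}
Let $\alpha=\alpha(\Delta)\in(0,1/4)$ be a constant, to be fixed in Step 4, and put
\[
M:=\lceil\Delta^3T/\alpha\rceil,\quad J:=\lceil\Delta MT/\alpha\rceil,\quad\delta:=\frac\alpha{2\Delta},\quad R:=5\Delta,\quad g:=\sum_{k=2}^{2T}A_k.
\]
Thus $M\le CT$ and $J\le CT^2$. A \emph{site} is a point $z=z_1e_1+z_2e_2$ with integers $z_1,z_2\ge0$, and its \emph{level} is $z_1+z_2$. Distances between sites are taken in the sup norm. Let
\[
B_z:=\big(\ell z+[-\tfrac\ell2,\tfrac\ell2)^d\big)\times\K_0,\qquad U_z:=\big(\ell z+[-2\Delta\ell,2\Delta\ell]^d\big)\times\K.
\]
If $z,z'$ are more than $R$ apart, no grain of $U_z$ is adjacent to a grain of $U_{z'}$.

\smallskip\noindent\emph{Step 1: the exploration.}
We explore $\Phi$ level by level. At the beginning of a level we have:
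\begin{itemize}
\item a finite set $H$ of \emph{examined} grains, such that $\Phi$ has been inspected only inside $\bigcup_{y\in H}N(y)$; each $y\in H$ is labelled by a site $z$ of an earlier level with $y\in U_z$, and no label is used more than $J$ times;
\item for each \emph{active} site $z$ of the level, $M$ unexamined grains in $B_z$, called its \emph{seeds}.
\end{itemize}
We shall maintain, for every seed $x$ of every active $z$, the inequality
\begin{equation}\label{inv}
W(x):=\sum_{y\in H}g(x,y)+T\sum_{\text{seeds }y\ne x}g(x,y)\le\delta,
\end{equation}
where both sums are restricted to grains belonging to sites within distance $R$ of $z$.

From each seed of $z$ grow $T$ generations of an independent branching walk restricted to $U_z$. These $M$ trees form the \emph{forest} of $z$. The forests are coupled with $\Phi$ as follows. Seeds are \emph{real}. Particles of generation less than $T$ are treated one at a time, each generation being completed in all forests before the next is begun. A real particle $x$ of the forest of $z$ is examined, and labelled $z$, unless this label has already been used $J$ times. If it is examined, its real children are the points of $\Phi$ in the part of $N(x)\cap U_z$ not yet inspected, and it receives fictitious children from an independent Poisson process on the rest of $N(x)\cap U_z$. All other particles receive only fictitious children. By the independence property of Poisson processes, the forests have the required law given the past.

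Let $x$ be a particle of generation $T$ in the forest of $z$, with ancestral line $x_0,\dots,x_T=x$. Keeping $H$ as it was at the beginning of the level, set
\[
W'(x):=\sum_{y\in H}g(x,y)+\sum_{y\text{ of generation}<T}g(x,y)+T\sum_{y\ne x\text{ of generation }T}g(x,y),
\]
the sums being restricted to sites within distance $R+2$ of $z$. Call $x$ \emph{spoiled} if
\begin{itemize}
\item[(a)] some $x_j$, $1\le j\le T$, is adjacent to a grain of $H$, or to a particle other than $x_{j-1}$ of generation at most $j-1$ in some forest of the level; or
\item[(b)] $W'(x)>\delta$.
\end{itemize}
The site $z$ \emph{succeeds} if its forest has at most $J$ particles of generation less than $T$, at least $2M$ particles of generation $T$ in each of $B_{z+e_1}$ and $B_{z+e_2}$, and at most $M$ spoiled particles.

In that case all real particles of generation less than $T$ in the forest are examined. Every unspoiled particle is then real, because by the failure of (a) its line never enters a region inspected earlier. A site $z'$ of the next level is declared active if $z'-e_1$ or $z'-e_2$ is active and succeeds. Its seeds are $M$ unspoiled particles in $B_{z'}$ from the forest of such a predecessor. For a new seed $x$, the new value of $W(x)$ is at most $W'(x)\le\delta$. So \eqref{inv} is maintained.

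\smallskip\noindent\emph{Step 2: few particles are spoiled.}
Condition on the past, fix a seed $x_0$, and consider its descendants of generation $T$.

We first count those satisfying (a). The mean number of $x_j$ adjacent to a given $y\in H$ is at most $A_{j+1}(x_0,y)$. The mean number of adjacent pairs formed by an $x_j$ and a particle of generation $i<j$ descending from another seed $y$ is at most $A_{j+1+i}(x_0,y)$. Each $x_j$ has on average at most $\Delta$ descendants in generation $T$. Summing over $i$ and $j$, these two cases contribute at most $\Delta W(x_0)\le\alpha/2$.

Suppose instead that the offending particle lies in the tree of $x_0$, at $i\ge0$ generations below its last common ancestor $x_p$ with $x_j$. Then $p\le j-2$, and the two branches close a cycle of length $k=j-p+i+1\in[3,2T]$. For given $p$ and $k$ there are at most $k$ pairs $(i,j)$. So this case contributes at most $\Delta^2T\sum_{k=3}^{2T}k\omega_k\le\Delta^2\eta$.

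Next we bound the mean of $\sum_xW'(x)$ over the same descendants. By \eqref{long}, the at most $CJ$ relevant grains of $H$ contribute at most $CJ\cdot2T\cdot C\eta T^{-3}\le C\eta$. The trees of the at most $CM$ other relevant seeds contribute at most $CM\cdot(T+T)\cdot2T\cdot C\eta T^{-3}\le C\eta$.

Let now $y\neq x$ be in the tree of $x_0$, at $i$ generations below its last common ancestor $x_p$ with $x$; here $p\le T-1$. For given $p,i,k$, the terms $A_k(x,y)$ have total mean at most $\Delta\omega_{k'}$, where $k'=T-p+i+k\in[3,4T]$. A given $k'$ arises from at most $k'^2\le4Tk'$ triples $(p,i,k)$. It arises from at most $k'$ triples with $i=T-p$, which are those carrying the weight $T$. This contribution is therefore at most $5\Delta\eta$.

By Markov's inequality, the mean number of spoiled particles in the forest is at most $M(\alpha/2+\Delta^2\eta+C\eta/\delta)$. We choose $\eta$ so that this is at most $\alpha M$.

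\smallskip\noindent\emph{Step 3: success is likely.}
More than $M$ particles are spoiled with probability at most $\alpha$. The generations before $T$ contain more than $J$ particles with probability at most $\Delta MT/J\le\alpha$.

If $p$ is the germ of a seed of $z$, then $\ell(z+e_i)+[-\frac\ell2,\frac\ell2)^d-p$ contains a cube of $\mathcal O_\ell$. By ii), the number of particles of generation $T$ in $B_{z+e_i}$ has mean at least $4M$. Decomposing pairs by their last common ancestor, its variance is at most $M(\Delta+T\Delta^3)$. By Chebyshev's inequality it is less than $2M$ with probability at most $\alpha/2$. Hence, given the past, an active site succeeds with probability at least $1-3\alpha$.

\smallskip\noindent\emph{Step 4: conclusion.}
To start the exploration, grow a single forest at the site $0$ from $M$ copies of one grain of $B_0$, with $H=\emptyset$. The estimates for (b) and for the number of particles in $B_{e_1}$ did not use \eqref{inv}. So with positive probability $B_{e_1}$ contains $M$ distinct particles of generation $T$ with $W'\le\delta$. Fix one such configuration and translate it by $-\ell e_1$. This gives $M$ deterministic grains in $B_0$ which satisfy \eqref{inv} with $H=\emptyset$. We add them to $\Phi$ as the seeds of the site $0$.

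Given the past, the success of $z$ depends only on the forests within distance $R+2$, so the successes on a level are $(2R+4)$-dependent. By \cite{LSS}, a finitely dependent field dominates an independent field of any prescribed density below $1$, provided its marginals are close enough to $1$ in terms of that density and the range of dependence. We fix $\alpha(\Delta)$ so that the dominated density is supercritical for oriented site percolation in the quadrant \cite{Durrett}.

Coupling level by level, we find that infinitely many sites are active with positive probability. All their seeds are joined to the $M$ added grains. These have finitely many neighbours, so $\Phi$ itself has an infinite component.
\end{proof}

\section{Critical intensity of Boolean models with thin grains}\label{threshold}
Let $n\ge1$ and $2n<d$. A mark now consists of a rotation and a shape: $\K=SO(d)\times\K'$ and $Z(\rho,\sigma)=\rho Z_0(\sigma)$. Let $Q'$ be the marginal of $Q$ on $\K'$.

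\medskip\noindent{\bf Assumptions:}\\[1mm]
{\bf (A1)} $Z_0(\sigma)$ has positive $\h^n$-measure and is the image of a compact subset of $[0,1]^n$ under a $\gamma(\sigma)$-Lipschitz map, where $\gamma\ge1$ and $\E_Q[\gamma^{2n}]<\infty$.\\[1mm]
{\bf (A2)} $Q$ has a density $w$ with respect to ${\rm Haar}\otimes Q'$.

\medskip
Put
\[
\kappa(s,t):=\h^{2n}(Z(s)-Z(t)),
\]
and let $\|\kappa\|$ be the norm of the integral operator with this kernel on $L^2(Q)$.

\begin{theorem}[Main result]\label{main}
Under the Assumptions, $0<\|\kappa\|<\infty$ and
\[
\lim_{r\da0}b_{d-2n}\,r^{d-2n}\lambda_c(r)=\frac1{\|\kappa\|}.
\]
\end{theorem}

We comment on the Assumptions before turning to the proof.
\begin{itemize}
\item A compact connected set of length $l$ is a $2l$-Lipschitz image of $[0,1]$. So for $n=1$, (A1) holds for all connected grains, curved or branched, whose length is positive and square integrable.
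\item In (A2) the orientation may depend on the shape, and $w$ need not be bounded above or below.
\item By (A1), $Z(s)$ is covered by $C(\gamma(s)/r)^n$ balls of radius $r$. Hence
\begin{equation}\label{dom}
\h^d(Z(s)_{\oplus r})\le C\gamma(s)^nr^{d-n},\qquad V_r(s,t)\le C\gamma(s)^n\gamma(t)^nr^{d-2n}.
\end{equation}
\end{itemize}

\begin{lemma}\label{trans}
Let $e$ be a unit vector. For $Q\otimes Q$-a.e.\ $(s,t)$, the measure $\h^{2n}|_{Z(s)-Z(t)}$ is nonzero and is not carried by a hyperplane orthogonal to $e$.
\end{lemma}
\begin{proof}
Fix two shapes, with parametrizations $\varphi,\varphi'$ extended to Lipschitz maps on $\R^n$. Let $E,E'$ be the subsets of the original domains where the differentials exist and have rank $n$. They have positive measure by the area formula. Put $F(a,b):=\rho\varphi(a)-\rho'\varphi'(b)$.

At each point of $E\times E'$, for a.e.\ $(\rho,\rho')$, the differential of $F$ has rank $2n$ and the gradient of $e\cdot F$ is nonzero. By Fubini's theorem, for a.e.\ $(\rho,\rho')$ this holds a.e.\ on $E\times E'$. Each level set of $e\cdot F$ then meets $E\times E'$ in a null set. By the area formula, the image of the remaining part of $E\times E'$ has positive $\h^{2n}$-measure. Now use (A2).
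\end{proof}

\begin{lemma}\label{cycles}
Fix $\beta,\gamma_0>0$, restrict $Q$ to $\{\gamma\le\gamma_0,\ w\le\gamma_0\}$, and let $\lambda=\beta/(b_{d-2n}r^{d-2n})$. Then
\[
I(r):=\int A_4\big((0,s),(0,s)\big)Q(\D s)\longrightarrow0\qquad\text{as }r\da0.
\]
\end{lemma}
\begin{proof}
By \eqref{dom},
\[
\Lambda(N(x))\le C,\qquad\lambda\Gamma_r(0)\le Cr^n,\qquad\int D_r(v)\,\D v\le C.
\]
By \eqref{contact}, $\lambda I(r)$ is the integral of $\prod_{i=1}^4h_{x_i,x_{i+1}}(p_i)$ over grains $x_i$ and points $p_i$, with indices modulo $4$ and the germ of $x_1$ held at the origin. By translation invariance we may hold any one of the $p_i$ at the origin instead. Fix $\delta>0$.

Consider first the part where $|p_{i+1}-p_i|\ge\delta$ for all $i$. By \eqref{contact} and \eqref{cov} it is at most $C(D_r\1_{|v|\ge\delta})^{*4}(0)$. Since $w\le\gamma_0$, the function $D_r\1_{|v|\ge\delta}$ is dominated by a bounded radial function supported in $\{|v|\ge\delta\}$, with integral at most $C$. This function is a mixture of uniform measures on spheres of radius at least $\delta$, so its Fourier transform is bounded by $C(1+\delta|\xi|)^{-(d-1)/2}$. As $d\ge3$, the fourth power of this bound is integrable. Hence this part is at most $C\delta^{-d}$.

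In the remaining part we may assume, at the cost of a factor $4$, that $|p_2-p_1|<\delta$. Integrating over $p_3,p_4$ and then $x_4$ gives at most $\Lambda(N(x_3))\le C$. After applying \eqref{contact} to the two remaining factors, the integrals over $x_1$ and $x_3$ give at most $Cr^n$ each, and that over $x_2$ gives $\lambda\Gamma_r(p_2-p_1)$. Therefore
\[
I(r)\le\frac{C}{\lambda\delta^{d}}+Cr^{-2(d-n)}\int_{|v|<\delta}\Gamma_r(v)\,\D v.
\]
The last integral is the $Q$-mean of the volume of $\{(p,p')\in(Z(s)_{\oplus r})^2:|p-p'|<\delta\}$. Since $\lambda\to\infty$, Lemma~\ref{mink}, \eqref{dom} and the reverse Fatou lemma give
\[
\limsup_{r\da0}I(r)\le C\int(\h^n\otimes\h^n)\{(p,p')\in Z(s)^2:|p-p'|\le\delta\}\,Q(\D s).
\]
The right side tends to $0$ with $\delta$, because $\h^n$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $Z(s)-Z(t)$ is a Lipschitz image of a compact subset of $\R^{2n}$. By Lemma~\ref{mink}, \eqref{dom} and dominated convergence, $V_r/(b_{d-2n}r^{d-2n})\to\kappa$ in $L^2(Q\otimes Q)$, and so in operator norm. By Lemma~\ref{trans}, $\kappa>0$ a.e.

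The mean number of self-avoiding paths from an added grain $(0,s)$, with $s$ distributed as $Q$, is $\sum_k\lambda^k\langle1,V_r^k1\rangle$. This is finite if $\lambda\|V_r\|<1$. Thus $\lambda_c(r)\ge1/\|V_r\|$, which gives the lower bound.

For the upper bound fix $\beta>1/\|\kappa\|$ and let $\lambda=\beta/(b_{d-2n}r^{d-2n})$. We show that Theorem~\ref{crit} applies for all small $r$. Delete the marks outside $\{\gamma\le\gamma_0,w\le\gamma_0\}$, with $\gamma_0$ so large that the restricted operator still satisfies $m:=\beta\|\kappa\|>1$. Now the grains are uniformly bounded, and $\lambda V_r\le C_0$ for some constant $C_0\ge1$.

\smallskip\noindent\emph{The limiting walk.}
The kernel $\kappa$ is bounded, symmetric and a.e.\ positive. By Jentzsch's theorem \cite[V.6.6]{Schaefer}, $\|\kappa\|$ is a simple eigenvalue with an a.e.\ positive normalized eigenfunction $\psi$, and all other eigenvalues have smaller modulus. Define $\psi$ everywhere by the eigenvalue equation; it is bounded. Let $(Y_j,s_j)$, with $Y_0=0$, be the Markov chain on $\R^d\times\{\psi>0\}$ which moves from $(p,s)$ to $(p+v,t)$ with law
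\[
\frac{\beta\,\psi(t)}{m\,\psi(s)}\,\h^{2n}|_{Z(s)-Z(t)}(\D v)\,Q(\D t).
\]
The chain $(s_j)$ is reversible with respect to $\pi:=\psi^2Q$ and has an absolute spectral gap. Its one-step laws have densities in $L^2(\pi)$. So it converges to $\pi$ in total variation from every starting point.

Under $\pi$ the increments of $Y$ are bounded, stationary and exponentially strongly mixing. They are centred, because the law of $(s,t,v)$ is invariant under $(s,t,v)\mapsto(t,s,-v)$. By the central limit theorem for such sequences \cite[Theorem 18.5.4]{IL}, $Y_T/\sqrt T$ converges to a centred Gaussian law with covariance $\lim{\rm Cov}(Y_T)/T$. The increments are independent given the marks, so
\[
{\rm var}(e\cdot Y_T)\ge T\,\E_\pi[{\rm var}(e\cdot Y_1\,|\,s_0,s_1)].
\]
By Lemma~\ref{trans} the limit is nondegenerate. Since the marks converge in total variation and the increments are bounded, the same limit holds from every initial mark $s$ with $\psi(s)>0$.

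Let $\ell=\sqrt T$, and let $3c_1>0$ be the least mass that this Gaussian law gives to a cube of $\mathcal O_1$. Let $\K_T$ be the set of marks $s$ such that
\[
\psi(s)\ge\frac1T,\qquad\min_{O\in\mathcal O_\ell}\pr_s(Y_T\in O)\ge2c_1,\qquad\sup_B|\pr_s(s_T\in B)-\pi(B)|\le\frac{c_1}2.
\]
Then $\pi(\K_T)\to1$. So for large $T$ we have $\pr_s(Y_T\in O,\,s_T\in\K_T)\ge c_1$ for all $s\in\K_T$ and $O\in\mathcal O_\ell$.

Let $\nu_0(s,\cdot)$ be the measure obtained from $(0,s)$ by $T$ steps of the kernel $\beta\h^{2n}|_{Z(s)-Z(t)}(\D v)Q(\D t)$. For $s$ and $O$ as above,
\[
\nu_0(s,O\times\K_T)=m^T\psi(s)\,\E_s\big[\psi(s_T)^{-1};\,Y_T\in O,\,s_T\in\K_T\big]\ge\frac{c_1m^T}{T\sup\psi}.
\]
Fix a large $T\ge8$ for which the right side is at least $6$.

\smallskip\noindent\emph{Return to positive $r$.}
Let $\nu_r(s,\cdot)$ be the mean measure of generation $T$ of the branching walk from $(0,s)$. For fixed marks along the ancestral line, its spatial part is a convolution of $T$ measures, each converging weakly by Lemma~\ref{mink}. As $O$ is open, Fatou's lemma gives
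\[
\liminf_{r\da0}\nu_r(s,O\times\K_T)\ge\nu_0(s,O\times\K_T)\ge6\qquad(s\in\K_T).
\]
Let $E_r$ consist of the $s\in\K_T$ with $\nu_r(s,O\times\K_T)<5$ for some $O\in\mathcal O_\ell$, together with all $s$ such that $A_4((0,s),(0,s))>\sqrt{I(r)}$. By the last display and Lemma~\ref{cycles}, $Q(E_r)\to0$.

Delete the marks in $E_r$ as well. This lowers the mass of each $\nu_r(s,\cdot)$ by at most $TC_0^TQ(E_r)$. Choose $\Delta\ge C_0^T$, independent of $r$, so large that $T$ steps cannot move a germ further than $\Delta\ell$. Then i) and ii) hold for small $r$, with $\K_0=\K_T\setminus E_r$. Finally $\omega_4\le\sqrt{I(r)}$, while Cauchy--Schwarz and \eqref{CS} give $\omega_3\le(C_0\omega_4)^{1/2}$ and $\omega_k\le C_0^{k-4}\omega_4$ for $k\ge4$. Since $T$ and $\Delta$ are fixed, iii) holds for small $r$.
\end{proof}

For isotropic grains the constant can be computed. Given $n$-dimensional subspaces $P,P'$, let $[P,P']$ be the $2n$-volume of the parallelepiped spanned by orthonormal bases of $P$ and $P'$. Let $c_{d,n}$ be its mean when $P'$ is uniformly distributed. For instance, $c_{3,1}=\pi/4$.

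\begin{corollary}[Isotropic case]\label{iso}
If (A1) holds and $w\equiv1$, then
\[
\lambda_c(r)\sim\frac{r^{2n-d}}{c_{d,n}\,b_{d-2n}\,\E_Q[\h^n(Z)^2]}\qquad\text{as }r\da0.
\]
\end{corollary}
\begin{proof}
Fix two shapes $Z,Z'$, and recall that $\h^{2n}=\h^n\otimes\h^n$ on $Z\times Z'$ \cite[3.2.23]{Fed}. We claim that for a.e.\ $(z,z',\rho)$ the point $z-\rho z'$ has no other representation $y-\rho y'$ with $(y,y')\in Z\times Z'$.

Another representation satisfies $y-z=\rho(y'-z')\ne0$, and so belongs to
\[
E:=\{(y,y')\in Z\times Z':|y-z|=|y'-z'|>0\}.
\]
A subset of $E$ of diameter $\varepsilon$ on which $|y-z|\ge\delta$ accounts for a set of rotations of Haar measure at most $C(\varepsilon/\delta)^{d-1}$. It therefore suffices to show that $\h^{d-1}(E)=0$ for a.e.\ $(z,z')$. This is clear if $d-1>2n$. If $d-1=2n$, it follows from Fubini's theorem once we know that $\{(y,z)\in Z^2:|y-z|=t\}$ is null for every $t>0$.

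Suppose that this fails for some $t$. By two applications of H\"older's inequality, the tuples $(y_i,z_j)_{i,j\le n+2}$ of points of $Z$ with all $|y_i-z_j|=t$ have positive measure. A sphere meets an affine subspace of dimension at most $n$ in an $\h^n$-null set. So for almost every such tuple the $y_i$ span an affine space of dimension $n+1$, and so do the $z_j$. But $(y_i-y_k)\cdot(z_j-z_l)=0$ for all indices, which forces $d\ge2n+2$. This contradiction proves the claim.

By the area formula, for a.e.\ $\rho$,
\[
\h^{2n}(Z-\rho Z')=\int_Z\int_{Z'}[{\rm Tan}_zZ,\rho\,{\rm Tan}_{z'}Z']\,\h^n(\D z')\h^n(\D z).
\]
The mean over $\rho$ is $c_{d,n}\h^n(Z)\h^n(Z')$. Hence $s\mapsto\h^n(Z(s))$ is a positive eigenfunction of $\kappa$, with eigenvalue $c_{d,n}\E_Q[\h^n(Z)^2]$. By Schur's test this eigenvalue is $\|\kappa\|$.
\end{proof}

\begin{example}[Fibres and sticks]
For isotropic fibres in $\R^3$ with random length $l$, Corollary~\ref{iso} gives $\lambda_c(r)\sim2/(\pi r\,\E[l^2])$. This is the value predicted for straight rods in \cite{OS,CG}, and it holds whatever the shape of the fibres.

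In the normalization of \cite{Broman}, sticks have length $L$ and radius $1$, so that $r=2/L$ after scaling. For every absolutely continuous law of the direction, $L^2$ times the critical intensity converges to $1/(2^{d-2}b_{d-2}\|\kappa\|)$, where $\kappa(u,v)=\sin\angle(u,v)$. For uniform directions in $\R^3$ the limit is $1/\pi$.
\end{example}

\section{On the error in the excluded volume law}\label{correction}
In this section $d\ge3$ and $Z(u)=[-u/2,u/2]$, with $u$ uniform on the unit sphere. Then $V(r)=\int V_r(u,v)Q(\D v)\asymp r^{d-2}$ does not depend on $u$, and every grain has mean degree $m:=\lambda V(r)$. For $d=3$, $V(r)=\frac\pi2r+2\pi r^2+\frac{4\pi}3r^3$.

\begin{theorem}\label{rate}
Let $\varepsilon(r)=r^{2/3}$ if $d=3$, and $\varepsilon(r)=r$ if $d\ge4$. There are $c,C>0$, depending only on $d$, such that for all small $r$
\[
1+c\,\varepsilon(r)\le\lambda_c(r)V(r)\le1+C\varepsilon(r).
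\]
\end{theorem}

Let $(X_j)$ be the Markov chain of grains with transition law $\Lambda|_{N(x)}/m$, and write $X_j=(Y_j,u_j)$. Put $q_k(x,y):=\pr_x(X_{k-1}\sim y)$, so that $A_k(x,y)=m^{k-1}q_k(x,y)$. By isotropy, $q_k:=q_k(x,x)$ does not depend on $x$.

\begin{lemma}\label{walk}
For small $r$ and all $x,y$:
\begin{itemize}
\item[(a)] for $k\ge3$, $q_k(x,y)\le Cr\log(1/r)$ if $d=3$, and $q_k(x,y)\le Cr$ if $d\ge4$;
\item[(b)] for $k\ge d+2$, $q_k(x,y)\le Cr^{d-2}k^{-d/2}$;
\item[(c)] for even $k\ge2$, $q_k\ge cr^{d-2}k^{-d/2}$;
\item[(d)] there are $c_0>0$ and $T_0$, independent of $r$, such that for $T\ge T_0$, $\ell=\sqrt T$, $O\in\mathcal O_\ell$ and all $u$,
\[
\pr_{(0,u)}\big(Y_T\in O,\ Y_j\in[-3\ell,3\ell]^d\text{ for all }j\le T\big)\ge c_0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The chain does not depend on $\lambda$, so we take $m=1$. An enlarged segment has volume at most $Cr^{d-1}$. It meets its translate by $v$ only if $|v|\le3$ and its direction is within an angle $Cr/|v|$ of $\pm v$. Hence $D_r(v)\le C|v|^{1-d}\1_{|v|\le3}$. It follows that $D_r^{*2}(v)\le C|v|^{2-d}$ and, by Young's inequality with exponent $(d+1)/d$, that $D_r^{*(d+1)}\le C$. By \eqref{contact} and \eqref{cov},
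\[
q_k(x,y)\le C^kr^{-d}\int_{\widehat Z_x}\int_{\widehat Z_y}D_r^{*(k-1)}(p'-p)\,\D p'\,\D p.
\]
In particular,
\[
q_{d+2}(x,y)\le Cr^{d-2},\qquad q_3(x,y)\le\frac Cr\Big(r^2+r^{d-1}\int_r^3t^{2-d}\,\D t\Big).
\]
Since $\sup_{x,y}q_k(x,y)$ is nonincreasing in $k$, (a) follows.

Given the directions, the increments $\zeta_j=Y_j-Y_{j-1}$ are independent. Each is uniform on the symmetric convex body $(Z(u_{j-1})-Z(u_j))_{\oplus r}$, which contains $u_j/2$ and lies in the ball of radius $2$. Shrinking this body by the factor $1/4$ towards a maximizer of $v\mapsto\xi\cdot v$ shows that $\xi\cdot\zeta_j\ge|\xi\cdot u_j|/4$ with conditional probability at least $4^{-d}$. So for $|\xi|\le1/2$ the conditional characteristic function of $\zeta_j$ lies in $[0,1-c(\xi\cdot u_j)^2]$.

The directions form a Markov chain with transition density $V_r(u,v)/V(r)$, which lies between $c\sin\angle(u,v)$ and $C$. Thus $\E[(\xi\cdot u_j)^2\,|\,u_{j-1}]\ge c|\xi|^2$, and $|\E e^{i\xi\cdot Y_k}|\le(1-c|\xi|^2)^k$ for $|\xi|\le1/2$. By Esseen's inequality \cite{Esseen},
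\[
\sup_p\pr(|Y_k-p|\le1)\le C\int_{|\xi|\le1/2}|\E e^{i\xi\cdot Y_k}|\,\D\xi\le C(1+k)^{-d/2}.
\]
Now $q_k(x,y)=\E_x[q_{d+2}(X_{k-d-2},y)]$, and $q_{d+2}(\cdot,\cdot)$ vanishes for germs more than $2(d+2)$ apart. This gives (b).

The process $Y$ is a martingale with increments bounded by $2$. So $X_k$ lies, with probability at least $1/2$, in a set of $\Lambda$-measure at most $Cr^{2-d}k^{d/2}$. Its density is $q_k(x,\cdot)$, and $q_{2k}=\int q_k(x,y)^2\Lambda(\D y)$. The Cauchy--Schwarz inequality gives (c).

The two-step transition density of the directions is bounded below, uniformly in $r$, and their stationary law is uniform. So the average of the first $T$ conditional covariances of the martingale converges in probability, uniformly in $r$ and $u_0$, to $\sigma_r^2$ times the identity, where $c\le\sigma_r^2\le4$. Take any sequence of parameters $(r,u_0,T)$ with $T\to\infty$, and pass to a subsequence along which $\sigma_r$ converges. By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, $Y_{\lfloor Tt\rfloor}/\sqrt T$ converges to a nondegenerate Brownian motion. With positive probability this motion stays in $(-3,3)^d$ up to time $1$ and ends in a given cube of $\mathcal O_1$. This proves (d).
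\end{proof}

For fixed $k$ and $d=3$, the orders of the $q_k$ were computed heuristically in \cite{CG}. What matters below is their dependence on $k$. By (a) and (b),
\begin{equation}\label{sum}
T\sum_{k=3}^{4T}kq_k\le
\begin{cases}
C\big(Tr\log(1/r)+rT^{3/2}\big),&d=3,\\
C\big(Tr+Tr^2\log T\big),&d\ge4.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rate}]
\emph{Upper bound.} Let $\Delta=4/c_0$, $T=\lfloor\tau/\varepsilon(r)\rfloor$, $\ell=\sqrt T$ and $m=\Delta^{1/T}$. For small $r$, condition i) of Theorem~\ref{crit} holds, and so does ii) with $\K_0=\K$, by Lemma~\ref{walk}(d). For $k\le4T$ we have $\omega_k\le\Delta^4q_k$. By \eqref{sum}, iii) holds for small $r$ if $\tau>0$ is a small enough constant. Thus $\lambda_c(r)V(r)\le\Delta^{1/T}\le1+C\varepsilon(r)$.

\smallskip\noindent\emph{Lower bound, $d\ge4$.} If $x\sim y$, then $\widehat Z_x\cap\widehat Z_y$ contains a ball of radius $r/2$, and every segment meeting this ball is adjacent to both. So $\Lambda(N(x)\cap N(y))\ge c\lambda r^{d-1}\ge cmr$. Along a shortest path, $x_{j+1}$ is not adjacent to $x_{j-1}$. Hence the mean number of grains at graph distance $k$ from an added grain is at most $m^k(1-cr)^{k-1}$. There is no percolation if $m(1-cr)<1$.

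\smallskip\noindent\emph{Lower bound, $d=3$.} Let $T=8\lfloor\tau r^{-2/3}\rfloor$, with $\tau$ a small constant, and let $1\le m\le2^{1/T}$. Add a grain $X_0$ to $\Phi$. Let $n_T$ be the mean number of grains at graph distance exactly $T$ from it, and $\chi_k<\infty$ the mean number at distance at most $k$.

We use a finite-size criterion of Hammersley's type \cite{Ham}. Reveal the neighbours of all grains at distance less than $T$. Outside the inspected region $\Phi$ is still Poisson, and every grain further than $T$ is reached from a grain at distance $T$ through the uninspected region. Therefore $\chi_k\le\chi_{T-1}+n_T\chi_k$ for all $k$. If $n_T<1$, then $\chi_k$ is bounded and there is no percolation. By the Mecke formula,
\begin{equation}\label{geo}
n_T\le m^T\,\pr\big(X_0,\dots,X_T\text{ is a shortest path in }\Phi\cup\{X_0,\dots,X_T\}\big),
\end{equation}
where the chain is independent of $\Phi$.

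A \emph{shortcut} is a self-avoiding path with $i$ edges from $X_a$ to $X_b$, with inner vertices in $\Phi$, where
\[
0\le a\le T/4,\qquad3T/4\le b\le T,\qquad2\le i<T/2.
\]
If the number $S$ of shortcuts is positive, the event in \eqref{geo} fails. By Lemma~\ref{walk}(c),
\[
\E S=\sum_{a,b,i}m^{i-1}q_{b-a+i}\ge c\,rT^{3/2}.
\]

The edges of the chain and of a shortcut form a graph $G$, which is a cycle of length at least $T/2$ with at most two pendant paths. An \emph{ear} of the shortcut is a self-avoiding path with $l\le T$ edges which joins two distinct vertices of $G$, has its inner vertices in $\Phi\setminus G$, and is not an edge of $G$. Any other shortcut uses an edge outside $G$, and so contains an ear. Consequently
\[
\pr(S\ge1)\ge\E S-\E S',
\]
where $S'$ is the number of pairs consisting of a shortcut and one of its ears.

By the Mecke formula, $\E S'$ is a sum over $a,b,i,l$ and the two ends of the ear. Each term is $m^{i+l-2}\le4$ times the integral of the product of $A_1$ over the edges of $G$ and of the ear. The integral is taken over all vertices except $X_0$, with respect to $\Lambda/m$.

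The vertices $X_a,X_b$ and the ends of the ear cut the cycle of $G$ into at most four arcs. One of them has length at least $T/8$. By Lemma~\ref{walk}(b), integrating over its inner vertices gives at most $CrT^{-3/2}$. The graph left after removing this arc is connected and has exactly one cycle, of some length $k\in[3,3T]$. Its integral is $q_k$, because a leaf integrates to $1$ and $q_k(x,x)$ does not depend on $x$.

The remaining cycle consists of the ear and a self-avoiding path of length $k-l$ in $G$. Since $G$ has at most two vertices of degree three and none of higher degree, only a bounded number of such paths start from each vertex. So, for given $a,b,i,k$, there are at most $CTk$ choices of $l$ and of the ends of the ear. By \eqref{sum},
\[
\E S'\le CT^3\cdot rT^{-3/2}\cdot T\sum_{k=3}^{3T}kq_k\le CrT^{3/2}\big(\tau^{3/2}+o(1)\big)\qquad\text{as }r\da0.
\]

Fix $\tau$ so small that $\E S'\le\frac12\E S$ for small $r$. Then $\pr(S\ge1)\ge c_2$ for a constant $c_2\in(0,1)$. For $m=(1+c_2)^{1/T}$, \eqref{geo} gives $n_T\le1-c_2^2<1$. Hence
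\[
\lambda_c(r)V(r)\ge(1+c_2)^{1/T}\ge1+c\,r^{2/3}.\qedhere
\]
\end{proof}

\begin{remark}
For $d\ge4$, triangles of rods already account for the order of the error. For $d=3$, cycles of any fixed length have weight $O(r\log(1/r))$, which is much smaller than $r^{2/3}$; the lower bound comes from cycles of about $r^{-2/3}$ rods. We do not prove that $r^{-2/3}(\lambda_c(r)V(r)-1)$ converges, and we make no claim about singular orientation laws.
\end{remark}

\end{document}
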